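\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\sM}{\mathscr M}
\newcommand{\p}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Ent}{Ent}

\title[Filaments in a heat bath]{Filaments in a heat bath: the continuum limit of Brownian elastohydrodynamics}
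\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study an inextensible elastic filament with free ends, subject to resistive force theory drag and thermal noise. Its Langevin equation is only formal, since the curvature is a white noise and the equation for the tension has an infinite coefficient. We prove that the approximation by Brownian chains of $N$ rigid links converges as $N\to\infty$, in every dimension and at every temperature. The limit is a reversible diffusion on inextensible curves, and its explicit Dirichlet form shows that the constraint does not project the noise. Next, we prove the short-time laws $t^{3/4}$ and $t^{7/8}$ predicted in polymer physics for the transverse and longitudinal mean square displacements. Finally, the process relaxes exponentially to equilibrium, and it converges to the deterministic elastohydrodynamic flow as the temperature vanishes.
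\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the thermal motion of an inextensible elastic filament in a viscous fluid. This model, the dynamical \emph{worm-like chain}, is the basic description of actin, DNA, and other semiflexible polymers \cite{GL,EJAM,HFK}. Its equilibrium statistics are classical, and its zero-temperature dynamics have a global PDE theory \cite{AO}. At positive temperature the dynamics have been defined only after discretization, and it has not been known whether the discretizations converge. In this paper, we construct the limit and determine its behavior at short times, at long times, and at low temperature.

\subsubsection*{Brownian chains}

Let $I=[0,1]$, $d\ge2$, and $\gamma\ge0$. For a curve $X:I\to\R^d$, write $T=X_s$ and $\M=\mathbf I+\gamma\,T\otimes T$. Without noise, resistive force theory gives
\begin{equation}\label{eq:classical}
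\begin{gathered}
\p_tX=-\M\,(X_{sss}-\lambda X_s)_s\,,\qquad |X_s|^2=1\,,\\
X_{ss}=X_{sss}-\lambda X_s=0\quad\text{at }s=0,1\,,
\end{gathered}
\end{equation}
where the tension $\lambda$ enforces inextensibility. Albritton and Ohm \cite{AO} proved that \eqref{eq:classical} is globally well-posed in $H^2$ for $d=3$, by viewing it as the gradient flow of $E=\frac12\int_I|X_{ss}|^2\,ds$ in the metric
\[
\ip uv_\gamma=\int_I\M^{-1}u\cdot v\,ds\,.
\]

At inverse temperature $\beta>0$, one formally adds $\sqrt{2/\beta}\,\M^{1/2}\,\Xi$ to the right-hand side, where $\Xi$ is space-time white noise. The Gibbs measure $\mu$ is the Kratky--Porod law: $s\mapsto T(s)$ is Brownian motion on $S^{d-1}$ with generator $\Delta/(2\beta)$ and uniform starting point. Its samples have infinite energy. In particular, the operator $(1+\gamma)\p_s^2-|X_{ss}|^2$, which determines the tension, is meaningless.

In practice, one uses a chain of rigid links. We work in the center-of-mass frame, with the compact state space
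\[
\cX=\Big\{X:I\to\R^d\ :\ \operatorname{Lip}X\le1\,,\ \int_IX\,ds=0\Big\}\subset C(I;\R^d)\,.
\]
Let $\cP_N\subset\cX$ be the set of polygons whose tangent equals a unit vector $T_i$ on $(\frac{i-1}N,\frac iN]$. Their energy and Gibbs measure are
\[
E_N=\frac N2\sum_{i=1}^{N-1}|T_{i+1}-T_i|^2\,,\qquad d\mu_N=Z_N^{-1}e^{-\beta E_N}\,dT_1\cdots dT_N\,.
\]
The \emph{Brownian $N$-link chain} $X^N_t$ is the overdamped Langevin diffusion on $\cP_N$ which has friction $\ip\cdot\cdot_\gamma$ and is reversible for $\mu_N$; see Section~\ref{sec:model}. Its It\^o equation contains noise-induced drifts. Maxian, Sprinkle, and Donev \cite[Section 1]{MSD} point out that such drifts do not converge under refinement, and that it is unclear how to make sense of a continuum limit for constrained fluctuating filaments.

We show that the processes nevertheless converge. Let $\ip\cdot\cdot$ and $\|\cdot\|$ denote the inner product and norm of $L^2(I)$, and let $L^2_0$ be the space of mean-zero $\R^d$-valued functions. Let $\cC$ be the class of functions
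\[
F(X)=f(\ip X{g_1},\dots,\ip X{g_k})\,,\qquad f\in C^1\,,\quad g_j\in L^2_0\,.
\]
With $DF=\sum_j(\p_jf)\,g_j$, define
\begin{equation}\label{eq:form}
\cE(F)=\frac1\beta\int\ip{\M\,DF}{DF}\,d\mu\,,\qquad F\in\cC\,.
\end{equation}
For a unit-speed $C^1$ curve $X$, let $\pi_NX\in\cP_N$ be the polygon with $T_i=T(i/N)$.

\begin{theorem}\label{thm:limit}
Let $d\ge2$, $\gamma\ge0$, and $\beta>0$. The form \eqref{eq:form} is closable in $L^2(\mu)$, and its closure is the Dirichlet form of a $\mu$-reversible diffusion $X_t$. The stationary chains $X^N$ converge in law in $C([0,\infty);\cX)$ to the stationary process $X$. The convergence also holds for initial laws $f_N\mu_N$ and $f\mu$, provided that $f_N\circ\pi_N\to f$ in $\mu$-probability.

For these initial laws, almost surely, the tangent $T(s,t)$ of the limit exists and has unit length for all $(s,t)$. It is locally H\"older continuous with every exponent below $\frac12$ in $s$ and below $\frac18$ in $t$.
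\end{theorem}

For each $N$, the noise is projected onto the inextensible velocities. No projection appears in \eqref{eq:form}: the martingale part of $\ip{X_t}g$ has the same quadratic variation as it would without the constraint. The reason is that the inextensible velocities of a thermally wrinkled curve are dense in $L^2$.

The main difficulty is to show that limits of functions with bounded $N$-link Dirichlet energy lie in the closure of $\cC$. Without this, the dynamics would not be identified. We prove it through a \emph{conditional Poincar\'e inequality} in Section~\ref{sec:poincare}. After the chain is observed through a suitable non-Gaussian noise, its conditional law is strictly log-concave on a convex set which carries nearly all of the mass.

\subsubsection*{Thermal fluctuations}

Inextensibility makes the motion of a material point strongly anisotropic. The linearized equation predicts a transverse mean square displacement of order $t^{3/4}$. The longitudinal displacement is a nonlinear effect, for which Everaers, J\"ulicher, Ajdari, and Maggs \cite{EJAM} predicted the law $t^{7/8}$ from scaling arguments and simulations. We prove both laws for the full model, with no weak-bending approximation.

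\begin{theorem}\label{thm:msd}
Fix $s_0\in[0,1]$, and let $e=T(s_0,0)$. As $t\to0^+$, the stationary process satisfies
\begin{align*}
\E\,\big|(\mathbf I-e\otimes e)\big(X(s_0,t)-X(s_0,0)\big)\big|^2&\asymp t^{3/4}\,,\\
\E\,\big|e\cdot\big(X(s_0,t)-X(s_0,0)\big)\big|^2&\asymp t^{7/8}\,.
\end{align*}
\end{theorem}

Solutions of \eqref{eq:classical} satisfy $E(t)\le e^{-2\pi^4t}E(0)$; see \cite[Section 3.4]{AO}, which builds on \cite{Oelz}. The same rate holds at every temperature, with relative entropy in place of energy.

\begin{theorem}\label{thm:decay}
The relative entropy of the law of $X_t$ with respect to $\mu$, if initially finite, decays exponentially. Modulo rotations, it is at most $e^{-2\pi^4t}$ times its initial value, for all $d$, $\gamma$, and $\beta$.
\end{theorem}

Finally, although no tension is visible in \eqref{eq:form}, we recover \eqref{eq:classical} at low temperature.

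\begin{theorem}\label{thm:cold}
Let $d=3$, and let $\bar X$ solve \eqref{eq:classical} with centered initial data $X^{\rm in}\in H^4$ satisfying the constraint and the boundary conditions. For each $\beta\ge1$, start the process $X^\beta$ from a law $f^\beta\mu$ with $f^\beta\in L^2(\mu)$ and $\int f^\beta\log f^\beta\,d\mu\le C_0\beta$. If $X^\beta_0\to X^{\rm in}$ in probability as $\beta\to\infty$, then for every $t\ge0$,
\[
X^\beta_t\to\bar X(\cdot,t)-\int_I\bar X(s,t)\,ds\quad\text{in probability in }C^1(I)\,.
\]
\end{theorem}

\subsection{Additional literature}

\subsubsection*{Deterministic filaments}
The planar problem with forcing is studied in \cite{MO}, and the planar $N$-link model without noise is shown to converge in \cite{ALLM}. Recent global results for nonlocal hydrodynamics appear in \cite{Ohm,Zhou}.

\subsubsection*{Fluctuating filaments}
For Brownian chains with rigid bonds, see \cite{Hinch,MSD}. A stochastic inextensible fiber with inertia is analyzed at fixed discretization in \cite{LMSVW}, and a static limit theorem for the Kratky--Porod law is proved in \cite{KMS}. The lengths $t^{1/4}$ and $t^{1/8}$ which organize our proof of Theorem~\ref{thm:msd} come from the physical theory of tension propagation \cite{Morse,EJAM,HFK}. So does the idea that longitudinal motion draws on the length stored in wrinkles.

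\subsubsection*{Diffusions on path space}
Closability through integration by parts is a standard route to dynamics for Wiener measure on a manifold \cite{DR,RWZZ}; see \cite{BGHZ} for a pathwise theory. In our variables, those works use the $H^1$ or $L^2$ metric on $T$. Viscous drag corresponds to the $H^{-1}$ metric, in which the constraint is nonlocal. We use the variational convergence of Mosco \cite{Mosco,KS}, which is well understood for log-concave measures \cite{ASZ} and for certain perturbations of them \cite{BZ,GW}. Gaining convexity by conditioning on a noisy observation is an idea familiar from \cite{Eldan,BB}. Our passage from an estimation error to a Sobolev bound is in the spirit of \cite{BBM}.

\section{Derivation of the model}\label{sec:model}

Let $m=d-1$. Until Section~\ref{sec:further}, implicit constants may depend on $d$, $\gamma$, and $\beta$. For a random variable $Z$, we write $Z=\cO(a)$ if $(\E|Z|^p)^{1/p}\le C_pa$ for every $p<\infty$. An event is \emph{overwhelming} if its complement has probability $O(N^{-p})$ for every $p$. We often use Burkholder's inequality in the following form: a sum of $n$ martingale differences, each $\cO(a)$, is $\cO(a\sqrt n)$.

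We write $a\wedge b=a\otimes b-b\otimes a$ and give $\mathfrak{so}(d)$ the inner product $A:B=\frac12\operatorname{tr}A^{\top}B$. Thus $A:(a\wedge b)=a\cdot Ab$.

\subsection{The Brownian chain}

A \emph{velocity} at $X\in\cP_N$ is a continuous function $u$ which is affine on each link and satisfies $u_s\cdot T=0$. For $F\in C^1(\cP_N)$, let $dF[u]$ be the derivative of $F$ in the direction $\dot T=u_s$, and set
\begin{equation}\label{eq:formN}
|dF|^2=\sup_u\big(2\,dF[u]-\ip uu_\gamma\big)\,,\qquad
\cE_N(F)=\frac1\beta\int|dF|^2\,d\mu_N\,.
\end{equation}
The first expression is a Riemannian cometric on the compact manifold $\cP_N\cong(S^m)^N$. The chain $X^N$ is the diffusion with Dirichlet form $\cE_N$. Its generator is
\[
\cL_N=\beta^{-1}\operatorname{div}\operatorname{grad}-\operatorname{grad}E_N\,,
\]
where the divergence refers to the measure $dT_1\cdots dT_N$. At $\beta=\infty$, this is the $N$-link gradient flow.

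Since $\ip uu_\gamma\le\|u\|^2$ and $dF$ vanishes on constants, Riesz representation gives $g_F(X)\in L^2_0$ with
\begin{equation}\label{eq:riesz}
dF[u]=\ip{g_F}u\,,\qquad\|g_F\|\le|dF|\,.
\end{equation}
Dropping the constraint on $u$ in \eqref{eq:formN}, we also have
\begin{equation}\label{eq:upper}
|dF|^2\le\ip{\M\,DF}{DF}\,,\qquad F\in\cC\,.
\end{equation}

\subsection{Equilibrium estimates}

Under $\mu$, the process $T(s)+\frac m{2\beta}\int_0^sT$ is a martingale with bracket $\beta^{-1}\int_0^s(\mathbf I-T\otimes T)$. By the Markov property and the transitivity of $SO(d)$ on the sphere, \emph{rotation-invariant functionals of $T$ on non-overlapping intervals are independent}.

Let $\nu_N$ be the law of $\pi_NX$ under $\mu$, and put $z_i=\beta N|T_{i+1}-T_i|^2$.

\begin{lemma}\label{lem:static}
\begin{enumerate}
\item[(i)] Under each of $\mu_N$ and $\nu_N$, the $z_i$ are i.i.d.\ and $\cO(1)$. Moreover,
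\[
\E[T_{i+1}\mid T_1,\dots,T_i]=(1-O(N^{-1}))\,T_i\,,\qquad T_j-T_i=\cO\big(|j-i|^{1/2}N^{-1/2}\big)\,.
\]
Under $\mu_N$, we have $\E z_i=m+O(N^{-1})$.
\item[(ii)] $\|\mu_N-\nu_N\|_{\rm TV}\to0$, and $d\nu_N/d\mu_N\le C$ on a $\nu_N$-overwhelming event.
\item[(iii)] Under $\mu$, we have $\|X-\pi_NX\|=\cO(N^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tau=1/(\beta N)$. Both laws are Markov chains with uniform initial point and an isotropic kernel. For $\mu_N$, the kernel is $q_\tau(x,y)\propto e^{-|x-y|^2/2\tau}$. For $\nu_N$, it is the heat kernel $p_\tau$ of $\Delta/2$. The one-step assertions in (i) follow from isotropy, Laplace's method for $q_\tau$, and the martingale above for $p_\tau$. Burkholder's inequality then bounds $T_j-T_i$.

Let $r=\operatorname{dist}(x,y)\le1$ and $z=|x-y|^2/\tau$. The heat kernel expansion \cite[Theorem 5.1.1]{Hsu} and Laplace's method give
\[
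p_\tau=(2\pi\tau)^{-m/2}e^{-r^2/2\tau+O(r^2+\tau)}\,,\qquad
q_\tau=(2\pi\tau)^{-m/2}e^{-r^2/2\tau+O(r^4/\tau+\tau)}\,.
\]
Hence $|\log(p_\tau/q_\tau)|\lesssim(1+z^2)/N$. The density ratio is therefore bounded on the overwhelming event where $\max z_i\le N^{1/4}$ and $\sum z_i^2\le CN$. Splitting at $z=N^{1/4}$ also gives $\int(\sqrt{p_\tau}-\sqrt{q_\tau})^2\,dy\lesssim N^{-2}$. The Hellinger affinity of the two chains is thus $(1-O(N^{-2}))^{N-1}\to1$, which proves (ii).

Finally, $\int_0^s(T-(\pi_NX)_s)$ is the integral against $dT$ of a deterministic kernel bounded by $1/N$. This gives (iii).
\end{proof}

\subsection{Virtual work}

Let $\cS$ be the class of $C^1$ functions of finitely many integrals $\int_IT\cdot d\eta_j$, where the $\eta_j$ are finite vector measures. It contains $\cC$ and the components of $X(s)$ and $T(s)$. These functions are also defined on $\cP_N$, with the convention $T(0)=T_1$.

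For $w\in C^\infty(I;\mathfrak{so}(d))$, let $V_w$ denote differentiation in the direction $\dot T=wT$, and put
\[
u_w(s)=\int_0^swT\,ds'\,,\qquad b_w=\beta\int_I(w_sT)\cdot dT\,.
\]
The It\^o integral $b_w$ is formally $\beta V_wE$. Since $w_sT\perp T$, the drift of $T$ does not contribute, and $b_w=\cO(\|w_s\|)$.

A \emph{virtual displacement} is a finite sum $U=\sum_j\Phi_j\,(u_{w_j}+c_j)$ with $\Phi_j\in\cS$ and $c_j\in\R^d$. We set
\[
V_U=\sum_j\Phi_jV_{w_j}\,,\qquad b_U=\sum_j\big(\Phi_jb_{w_j}-V_{w_j}\Phi_j\big)\,.
\]
For $F\in\cC$, we have $V_UF=\ip{DF}U$. Let $U^N$ be the velocity on $\cP_N$ obtained by replacing each $w_j$ with $w_j(i/N)$ on the $i$-th link.

\begin{lemma}\label{lem:ibp}
If $F_N\in C^1(\cP_N)$ are uniformly bounded and $F_N\circ\pi_N\rightharpoonup F$ in $L^2(\mu)$, then
\begin{equation}\label{eq:ibplimit}
\int dF_N[U^N]\,d\mu_N\to\int F\,b_U\,d\mu\,.
\end{equation}
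Moreover, for $F,\Psi\in\cS$,
\begin{equation}\label{eq:ibp}
\int\Psi\,V_UF\,d\mu=\int F\,(\Psi b_U-V_U\Psi)\,d\mu\,.
\end{equation}
\end{lemma}

\begin{proof}
The vector field $\dot T_i=w(i/N)T_i$ preserves $dT_1\cdots dT_N$. The derivative of $\beta E_N$ along it is
\[
b^N_w=\beta\sum_iN\Big[\big(w(\tfrac{i+1}N)-w(\tfrac iN)\big)T_i\Big]\cdot(T_{i+1}-T_i)\,.
\]
Hence
\[
\int dF_N[U^N]\,d\mu_N=\sum_j\int F_N\big(\Phi_jb^N_{w_j}-d\Phi_j[u^N_{w_j}]\big)\,d\mu_N\,.
\]
By Lemma~\ref{lem:static}(i), $b_w^N$ is a sum of martingale differences and is $\cO(1)$ under both $\mu_N$ and $\nu_N$. By (ii), we may replace $\mu_N$ with $\nu_N$ up to an error $o(1)$. Now $b^N_w\circ\pi_N$ is an It\^o Riemann sum, so it converges to $b_w$ in $L^2(\mu)$. The terms involving $\Phi_j$ converge boundedly, since $(\pi_NX)_s\to T$ uniformly. This proves \eqref{eq:ibplimit}. Applying it to the function $F\Psi$ gives \eqref{eq:ibp}.
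\end{proof}

\begin{lemma}\label{lem:dense}
Virtual displacements are dense in $L^2(\mu;L^2(I;\R^d))$.
\end{lemma}

\begin{proof}
Let $g$ be orthogonal to all of them, and put $G(s)=\int_s^1g$. Since $\cC$ is dense in $L^2(\mu)$, almost surely $\int_IG\cdot wT\,ds=\ip g{u_w}=0$ for a countable dense set of $w$. Hence $G\wedge T\equiv0$. Near a point where $G\ne0$, the function $T=\pm G/|G|$ would have finite variation. This is impossible for a Brownian path, so $G=0$.
\end{proof}

Suppose that $F_n\in\cC$ satisfy $F_n\to0$ and $DF_n\to g$ in $L^2(\mu)$. Then \eqref{eq:ibp} with $\Psi=1$ and Lemma~\ref{lem:dense} give $g=0$. Thus $D$ and $\cE$ are closable. We denote the common domain of their closures by $\cD$. Identity \eqref{eq:ibp} extends to $F\in\cD$, with $V_UF=\ip{DF}U$.

By the chain rule and the Stone--Weierstrass theorem, $(\cE,\cD)$ is a regular, strongly local, conservative Dirichlet form on the compact set $\operatorname{supp}\mu$. It therefore has an associated reversible diffusion $X_t$ \cite[Theorem 7.2.2]{FOT}, whose generator we call $\cL$.

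For the stationary process and $F\in\cC$, the Lyons--Zheng decomposition \cite[Theorem 5.7.1]{FOT} states that
\begin{equation}\label{eq:LZ}
F(X_t)-F(X_0)=\tfrac12\big(\sM^F_t-\widehat\sM^F_t\big)\,.
\end{equation}
Here $\sM^F$ is a continuous martingale, linear in $F$, with bracket $\frac2\beta\int_0^t\ip{\M DF}{DF}(X_r)\,dr$, and $\widehat\sM^F$ is the same functional of the reversed path $(X_{t-r})_{0\le r\le t}$. The analogous formula holds for $X^N$. By \eqref{eq:upper}, both stationary processes satisfy, uniformly in $N$,
\begin{equation}\label{eq:incr}
\ip{X_t-X_0}g=\cO(t^{1/2}\|g\|)\,,\qquad g\in L^2(I;\R^d)\,.
\end{equation}

\section{The continuum limit}

In this section, we prove Theorems~\ref{thm:limit} and~\ref{thm:decay}. The essential input for Theorem~\ref{thm:limit} is the following proposition, whose proof occupies Section~\ref{sec:poincare}.

\begin{proposition}\label{pro:domain}
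Suppose that, along a sequence $N\to\infty$, the functions $F_N\in C^1(\cP_N)$ satisfy $|F_N|\le1$, $\cE_N(F_N)\le C$, and $F_N\circ\pi_N\rightharpoonup F$ in $L^2(\mu)$. Then $F\in\cD$.
\end{proposition}

\subsection{Convergence of the chains}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
\textbf{1. Energies.} By \eqref{eq:upper} and Lemma~\ref{lem:static}(ii),
\begin{equation}\label{eq:limsup}
\limsup_N\cE_N(\Phi)\le\cE(\Phi)\,,\qquad\Phi\in\cC\,.
\end{equation}
Let $F_N$ and $F$ be as in Proposition~\ref{pro:domain}, and test \eqref{eq:formN} with $U^N$. Since $F\in\cD$, Lemma~\ref{lem:ibp} gives
\[
\liminf_N\beta\cE_N(F_N)\ge\int\big(2\ip{DF}U-\ip UU_\gamma\big)\,d\mu\,.
\]
By Lemma~\ref{lem:dense}, we may let $U\to\M\,DF$. Therefore
\begin{equation}\label{eq:liminf}
\liminf_N\cE_N(F_N)\ge\cE(F)\,.
\end{equation}

\textbf{2. Resolvents.} Let $h\in\cC$ with $|h|\le1$. The function $F_N=(1-\cL_N)^{-1}h$ is $C^1$ by elliptic regularity, is bounded by $1$, and minimizes
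\[
J_N(F)=\cE_N(F)+\|F-h\|^2_{L^2(\mu_N)}\,.
\]
Define $J$ in the same way from $\cE$ and $\mu$. If $F$ is a subsequential weak limit of $F_N\circ\pi_N$, then \eqref{eq:limsup} and \eqref{eq:liminf} give
\[
J(F)\le\liminf J_N(F_N)\le\limsup J_N(F_N)\le\inf_{\cC}J=\min_{\cD}J\,.
\]
Thus $F=(1-\cL)^{-1}h$ and $J_N(F_N)\to J(F)$. Both terms of $J_N$ are lower semicontinuous along the sequence, so each converges. Convergence of the second term implies $F_N\circ\pi_N\to F$ strongly.

\textbf{3. Finite-dimensional distributions.} Write $h_N\to h$ if the $h_N$ are uniformly bounded and $h_N\circ\pi_N\to h$ in $L^2(\mu)$. This convergence is preserved by products, and it implies $\int h_N\,d\mu_N\to\int h\,d\mu$.

Resolvents are contractions and $\cC$ is dense, so Step 2 shows that $h_N\to h$ implies $(1-\cL_N)^{-1}h_N\to(1-\cL)^{-1}h$. The same follows for polynomials in the resolvents. Approximating $x\mapsto e^{t(1-1/x)}$ uniformly on $[0,1]$ by polynomials, we obtain $e^{t\cL_N}h_N\to e^{t\cL}h$. The Markov property now gives convergence of the finite-dimensional distributions, also when they are weighted by $\min(f_N,k)(X^N_0)$.

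\textbf{4. Tightness.} By \eqref{eq:incr} and Kolmogorov's criterion, $\ip{X^N_t}g$ is tight for each $g$. Countably many such coordinates generate the topology of the compact set $\cX$, so the stationary processes are tight. The assertion for other initial laws follows, since
\[
\lim_{k\to\infty}\lim_{N\to\infty}\int\min(f_N,k)\,d\mu_N=1\,.
\]

\textbf{5. Unit length.} Let $t\le1$ and $\ell=t^{1/4}$. Choose a probability density $\psi\in C_c^\infty(0,1)$, supported within distance $\ell$ of $s$, with $\|\psi_s\|\lesssim\ell^{-3/2}$. At each fixed time, $T(s)=-\int X\psi_s+\cO(\ell^{1/2})$. Hence \eqref{eq:incr} yields
\begin{equation}\label{eq:holder}
T(s,t)-T(s',0)=\cO\big(|s-s'|^{1/2}+t^{1/8}\big)\,.
\end{equation}
Kolmogorov's criterion gives a modification of $T$ with the stated regularity. It has unit length and equals $X_s$ at all rational times, hence at all times by continuity. These almost sure properties pass to absolutely continuous initial laws.
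\end{proof}

\subsection{Decay to equilibrium}

We combine Gross's argument for path groups \cite{Gross} with the two Poincar\'e inequalities used in the deterministic problem \cite{Oelz,AO}.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
Realize $\mu$ by $T(s)=R(s)e_d$, where $dR=\beta^{-1/2}R\circ dB$, the process $B$ is standard Brownian motion in $\mathfrak{so}(d)$, and $R(0)$ is independent and Haar distributed. For $F\in\cC$, introduce the force and the moment
\[
G(s)=\int_s^1DF\,ds'\,,\qquad\Lambda(s)=\int_s^1G\wedge T\,ds'\,.
\]
A Cameron--Martin variation $h$ of $B$ produces $\dot T=wT$, where $w(s)=\beta^{-1/2}\int_0^sRh_sR^{-1}$. The resulting variation of $F$ is $\int w_s:\Lambda\,ds$. Thus the Malliavin gradient of $F$ has squared norm $\|\Lambda\|^2/\beta$. Its gradient with respect to $R(0)$ has norm $|\Lambda(0)|$. Tensorizing the logarithmic Sobolev inequalities for Wiener measure and for $SO(d)$, we obtain
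\[
\Ent_\mu(F^2)\le\frac2\beta\,\E\|\Lambda\|^2+C\,\E|\Lambda(0)|^2\lesssim\cE(F)\,.
\]
Both inequalities extend to $\cD$.

If $F\in\cD$ is rotation invariant, then \eqref{eq:ibp} with constant $w$ gives $\Lambda(0)=0$. In that case $G$ and $\Lambda$ vanish at both endpoints, so $\|\Lambda\|\le\pi^{-1}\|G\|\le\pi^{-2}\|DF\|$. Hence
\[
\Ent_\mu(F^2)\le2\pi^{-4}\cE(F)\,.
\]
An inequality $\Ent_\mu(F^2)\le c\,\cE(F)$ implies entropy decay at rate $4/c$. Since the semigroup commutes with averaging over rotations, both assertions follow.
\end{proof}

\section{A conditional Poincar\'e inequality}\label{sec:poincare}

In this section, we prove Proposition~\ref{pro:domain}. We first show that a function of bounded energy can be estimated, with error $O(\sigma)$, from an observation of the chain with noise of size $\sigma$. Averaging the estimator over the noise will then produce a function in $\cC$ of bounded energy.

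\subsection{The observation}

Take $N$ large, choose $\ell=2^{-J}$ with $N^{-9/20}\le\ell<2N^{-9/20}$, and set
\[
\varepsilon=\tfrac1{100}\,,\qquad\sigma=\ell^2\,,\qquad\delta=\ell^{1/2}N^\varepsilon\,.
\]
These choices ensure that
\begin{equation}\label{eq:window}
N^{4/5+2\varepsilon}\ll\sigma^{-1}\ll N^{1-\varepsilon}\,.
\end{equation}

Let $(h_\alpha)$ be the orthonormal Haar basis of $L^2_0$. A function of level $j\ge0$ is parallel to a coordinate vector and supported on a dyadic interval of length $2^{-j}$. Its primitive $\hat h_\alpha$ is a tent of height $2^{-j/2-1}$. We write
\[
u_\alpha=\ip u{h_\alpha}=-\ip{u_s}{\hat h_\alpha}\,.
\]
From now on, $\alpha$ ranges over the levels $j\le J$, and $\Pi$ is the corresponding projection. Then $\|u-\Pi u\|\le\ell\|u_s\|$ for mean-zero $u$. On a dyadic interval $Q$ of length $\ell$, the $d$ coefficients of level $J$ form the vector
\begin{equation}\label{eq:top}
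-\tfrac14\ell^{3/2}\operatorname{avg}_Qu_s\,,
\end{equation}
where $\operatorname{avg}_Q$ is the average against a probability density on $Q$ bounded by $2/\ell$.

Let $r_0>0$ be a small constant, fixed in Step 3 below. For $\alpha$ of level $j$, put
\[
r_j=2^{j/4}r_0\,,\qquad W_\alpha(x)=r_j\sqrt{r_j^2+x^2}-r_j^2\,.
\]
Then
\begin{equation}\label{eq:W}
|W_\alpha'(x)|\le\min(r_j,|x|)\,,\qquad W_\alpha''(x)=(1+x^2/r_j^2)^{-3/2}\in(0,1]\,.
\end{equation}
Let the $\xi_\alpha$ be independent of each other and of the curve, with densities proportional to $e^{-W_\alpha}$. Since $W_\alpha$ increases with $j$ and is at most $x^2/2$, they have uniformly exponential tails. Consequently,
\begin{equation}\label{eq:noise}
\E\frac1{W''_\alpha(\xi_\alpha)}\lesssim1\,,\qquad\E W'_\alpha(\xi_\alpha)=0\,,\qquad\E W'_\alpha(\xi_\alpha)^2=\E W''_\alpha(\xi_\alpha)\le1\,.
\end{equation}
The observation is $Y=\Pi X+\sigma\xi$, that is, $Y_\alpha=X_\alpha+\sigma\xi_\alpha$. We use this noise in place of a Gaussian because we need the deterministic bound $|W_\alpha'|\le r_j$.

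\begin{proposition}\label{pro:poincare}
Let $X$ have law $\mu_N$, with $N$ large. If $F\in C^1(\cP_N)$ and $|F|\le1$, then
\[
\E\Var\big(F(X)\mid Y\big)\lesssim\sigma^2\big(1+\cE_N(F)\big)\,.
\]
\end{proposition}

We use the Brascamp--Lieb inequality \cite{BL}, in the form given in \cite[Section 2]{BoL}. If a probability measure has density proportional to $e^{-H}$ on a convex body, and $\nabla^2H>0$ there, then
\begin{equation}\label{eq:BL}
\Var F\le\E\,\sup_\phi\big(2\nabla F\cdot\phi-\nabla^2H[\phi,\phi]\big)\,.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{pro:poincare}]
\textbf{1. A convex set of typical chains.} Partition $\{1,\dots,N-1\}$ into windows $\cI$ of consecutive integers with $N^{2/5}\le|\cI|\le3N^{2/5}$. Let $\cG$ be the event that
\begin{gather*}
|\xi_\alpha|\le N^\varepsilon\,,\qquad z_i\le N^{2\varepsilon}\,,\qquad\sum_{i\in\cI}z_i\le m|\cI|\big(1+N^{-1/5+\varepsilon}\big)\quad\text{for all }\alpha,i,\cI\,,\\
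|T(s)-T(s')|\le\delta\quad\text{whenever }|s-s'|\le\ell\,.
\end{gather*}
By Lemma~\ref{lem:static}(i) and a union bound, $\cG$ is overwhelming.

Fix a value $y$ of the observation. We may then regard $\xi=(y-\Pi X)/\sigma$ as a function of $X$. Let $\cG_y$ be the set of chains for which $\cG$ holds. Suppose that it is nonempty, and choose $X^*\in\cG_y$. By \eqref{eq:top}, every $X\in\cG_y$ satisfies
\[
|\operatorname{avg}_Q(T-T^*)|\lesssim\sigma N^\varepsilon\ell^{-3/2}=\delta
\]
for every $Q$. Hence $|T-T^*|\lesssim\delta$ everywhere.

Choose a Lipschitz path $R:I\to SO(d)$ with $R(k\ell)e_d=T^*(k\ell)$, by rotating at constant speed in one plane on each $Q$. Then $|R_s|\lesssim\delta/\ell\ll N^{1/4}$. With $R_i=R(i/N)$, introduce stereographic coordinates $\theta_i\in\R^m$ by
\[
T_i=R_i\,p(\theta_i)\,,\qquad p(\theta)=a(\theta)\big(\theta,\,1-\tfrac14|\theta|^2\big)\,,\qquad a(\theta)=\big(1+\tfrac14|\theta|^2\big)^{-1}.
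\]
The surface measure is $a^m\,d\theta$, and
\[
|p(\theta)-p(\theta')|^2=a(\theta)a(\theta')|\theta-\theta'|^2\,.
\]
Write $a_i=a(\theta_i)$, $p_i=p(\theta_i)$, $\tilde z_i=\beta N|\theta_{i+1}-\theta_i|^2$, and $\eta=N^{-1/5+2\varepsilon}$. The set
\[
K=\Big\{\theta:\ |\theta_i|\le C_1\delta\,,\ \ \tilde z_i\le2N^{2\varepsilon}\,,\ \ \sum_{i\in\cI}\tilde z_i\le m|\cI|(1+\eta)\ \text{ for all }i,\cI\Big\}
\]
is a convex body. It contains $\cG_y$ for a suitable $C_1$, because on $\cG_y$ we have $|\theta_i|\lesssim\delta$ and
\[
\tilde z_i^{1/2}\le(1+C\delta^2)\big(z_i^{1/2}+CN^{-1/4}\big)\,.
\]
Conversely, $|T-T^*|\lesssim\delta$ throughout $K$. By \eqref{eq:top}, the level $J$ variables satisfy $|\xi_\alpha|\lesssim N^\varepsilon\ll r_J$ there. Thus
\begin{equation}\label{eq:topconvex}
W''_\alpha(\xi_\alpha)\ge\tfrac12\quad\text{on $K$, for $\alpha$ of level $J$}\,.
\end{equation}

The conditional density of $\theta$ given $Y=y$ is proportional to $e^{-H_0-H_1}$, where, with $O_i=R_i^{-1}R_{i+1}$,
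\begin{align*}
H_0&=\frac12\sum_ia_ia_{i+1}\tilde z_i-m\sum_i\log a_i-\beta N\sum_ip_i\cdot(O_i-\mathbf I)p_{i+1}\,,\\
H_1&=\sum_\alpha W_\alpha(\xi_\alpha)\,.
\end{align*}

\textbf{2. The Hessian of $H_0$.} Fix $\theta\in K$. Dots will denote derivatives along a straight line with direction $\phi=(\phi_i)$, which we identify with a step function on $I$. Put
\[
\|\phi'\|^2=N\sum_i|\phi_{i+1}-\phi_i|^2\,,\qquad\psi_i=\tfrac12\big(|\phi_i|^2+|\phi_{i+1}|^2\big)\,.
\]
Then
\[
\sum_i\psi_i\le\sum_i|\phi_i|^2=N\|\phi\|^2\,,\qquad\sum_i\psi_i^{1/2}|\phi_{i+1}-\phi_i|\le\|\phi\|\|\phi'\|\,.
\]
For $c_i=a_ia_{i+1}$, we have
\[
c_i=1+O(\delta^2)\,,\qquad\dot c_i=O(\delta\psi_i^{1/2})\,,\qquad\ddot c_i=-\psi_i+O(\delta^2\psi_i)\,.
\]
The second derivative of $-\log a_i$ is $\frac12|\phi_i|^2(1+O(\delta^2))$. Therefore the first two sums in $H_0$ have second derivative at least
\begin{multline}\label{eq:twosums}
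\beta(1-C\delta^2)\|\phi'\|^2+\frac12\sum_i\psi_i\,(m-\tilde z_i)\\
-C\delta N^{1/2+\varepsilon}\|\phi\|\|\phi'\|-C\delta^2N^{1+2\varepsilon}\|\phi\|^2\,.
\end{multline}
The terms containing $m$ and $\tilde z_i$ are each of size $N\|\phi\|^2$, which is too large for \eqref{eq:window}. They cancel to leading order, and the one-sided bound in the definition of $K$ is enough to see this. On each window,
\begin{align*}
\sum_{\cI}\psi_i(m-\tilde z_i)&\ge m|\cI|\Big(\min_\cI\psi-(1+\eta)\max_\cI\psi\Big)\\
&\ge-m\eta\sum_\cI\psi_i-C|\cI|\sum_\cI\psi_i^{1/2}|\phi_{i+1}-\phi_i|\,.
\end{align*}
Summing over the windows, we obtain
\[
\sum_i\psi_i(m-\tilde z_i)\ge-CN^{4/5+2\varepsilon}\|\phi\|^2-CN^{2/5}\|\phi\|\|\phi'\|\,.
\]

For the third sum in $H_0$, split $O_i-\mathbf I$ into its antisymmetric part $A_i=O(N^{-3/4})$ and its symmetric part. The latter is $O(N^{-3/2})$, since $O_i$ is orthogonal. The function $p_i\cdot A_ip_{i+1}$ vanishes when $\theta_i=\theta_{i+1}$, so its second derivative is bounded by
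\[
C|A_i|\big(|\theta_{i+1}-\theta_i|\,\psi_i+\psi_i^{1/2}|\phi_{i+1}-\phi_i|\big)\,.
\]
The third sum thus contributes $O\big(N^{3/4+\varepsilon}\|\phi\|^2+N^{1/4}\|\phi\|\|\phi'\|\big)$. Combining these estimates with \eqref{eq:twosums} and Young's inequality gives
\begin{equation}\label{eq:H0}
\ddot H_0\ge\frac\beta2\|\phi'\|^2-CN^{4/5+2\varepsilon}\|\phi\|^2\,.
\end{equation}

\textbf{3. The Hessian of $H_1$.} Let $u=\dot X$. This is a mean-zero velocity with $|u_s|\le|\phi|$, and $|\ddot T|\lesssim|\phi|^2$. We compute
\[
\ddot H_1=\sigma^{-2}\sum_\alpha W''_\alpha u_\alpha^2+\sigma^{-1}\Big\langle\ddot T,\sum_\alpha W'_\alpha\hat h_\alpha\Big\rangle\,.
\]
By \eqref{eq:W}, we have the pointwise bound $|\sum_\alpha W'_\alpha\hat h_\alpha|\lesssim\sum_jr_j2^{-j/2}\lesssim r_0$. Hence
\begin{equation}\label{eq:H1}
\ddot H_1\ge\sigma^{-2}\sum_\alpha W''_\alpha u_\alpha^2-C_2r_0\,\sigma^{-1}\|\phi\|^2\,,
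\end{equation}
where $C_2$ depends only on $d$.

On each $Q$, we have $u_s=\iota_Q\phi+O(\delta|\phi|)$ for a linear isometry $\iota_Q:\R^m\to\R^d$. The discrete Poincar\'e inequality on $Q$, which applies since $N\ell\ge1$, gives
\[
\|\phi\|^2_{L^2(Q)}\lesssim\ell\,|\operatorname{avg}_Qu_s|^2+\delta^2\|\phi\|_{L^2(Q)}^2+\ell^2N\sum_{i/N\in Q}|\phi_{i+1}-\phi_i|^2\,.
\]
We absorb the middle term, sum over $Q$, and use \eqref{eq:top} and \eqref{eq:topconvex}. This yields
\begin{equation}\label{eq:interp}
\sigma^{-1}\|\phi\|^2\le C_3\,\mathcal Q\,,\qquad\mathcal Q:=\frac\beta2\|\phi'\|^2+\sigma^{-2}\sum_\alpha W''_\alpha u_\alpha^2\,,
\end{equation}
where $C_3$ does not depend on $r_0$. Fix $r_0=1/(4C_2C_3)$. By \eqref{eq:window} and \eqref{eq:H0}--\eqref{eq:interp}, we have $\ddot H_0+\ddot H_1\ge\mathcal Q/2$ on $K$ for large $N$. In particular, the Hessian is positive definite. Since $\|u-\Pi u\|^2\le\sigma\|\phi\|^2$, another use of \eqref{eq:interp} gives
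\begin{equation}\label{eq:hess}
\ddot H_0+\ddot H_1\gtrsim\sigma^{-2}\Big(\sum_\alpha W''_\alpha(\xi_\alpha)\,u_\alpha^2+\|u-\Pi u\|^2\Big)\,.
\end{equation}

\textbf{4. The variance.} By \eqref{eq:riesz}, $\dot F=\ip gu$ with $g=g_F(X)$. By \eqref{eq:hess}, the supremum in \eqref{eq:BL} is at most $C\sigma^2\Gamma$, where
\[
\Gamma=\|g\|^2+\sum_\alpha\frac{g_\alpha^2}{W''_\alpha(\xi_\alpha)}\,.
\]
Apply \eqref{eq:BL} to the conditional law restricted to $K$, and use $|F|\le1$ outside $K$. Since $K\supset\cG_y$,
\[
\Var(F\mid Y=y)\le C\sigma^2\,\E[\Gamma\mid Y=y]+4\,\PP(\cG^c\mid Y=y)\,.
\]
This also holds when $\cG_y$ is empty, and it does not involve the choices made in Step 1. We integrate over $y$. Under the joint law, $\xi$ is independent of $X$, so \eqref{eq:noise} gives $\E\Gamma\lesssim\E\|g\|^2\lesssim\cE_N(F)$. Finally, $\PP(\cG^c)\lesssim\sigma^2$.
\end{proof}

\subsection{The domain of the limit}

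\begin{proof}[Proof of Proposition~\ref{pro:domain}]
Let $f_N(y)=\E[F_N\mid Y=y]$, so that $|f_N|\le1$. By Proposition~\ref{pro:poincare} and Lemma~\ref{lem:static}(ii), if $X$ now has law $\mu$, then
\begin{equation}\label{eq:est1}
\E\,\big|F_N(\pi_NX)-f_N(\Pi\pi_NX+\sigma\xi)\big|^2\lesssim\sigma^2\,.
\end{equation}

We next replace the polygon by the curve in the argument of $f_N$. We claim that for a deterministic vector $v$ with $|v|\le1$ and a function $0\le\Psi\le4$,
\begin{equation}\label{eq:shift}
\E\Psi(\xi+v)\le e^2\,\E\Psi(\xi)+C_p|v|^p\,,\qquad p\ge2\,,
\end{equation}
with $C_p$ independent of $N$. Let $W=\sum_\alpha W_\alpha$. Where $\nabla W(\xi)\cdot v\le1$, the bound $W_\alpha''\le1$ gives $e^{-W(\xi)}\le e^2e^{-W(\xi+v)}$. After a change of variables, this region contributes the first term. Its complement has probability at most $C_p|v|^p$. Indeed, $\nabla W(\xi)\cdot v$ is a sum of independent centered variables of sizes $\cO(|v_\alpha|)$, and is therefore $\cO(|v|)$.

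Conditionally on $X$, apply \eqref{eq:shift} with $v=\Pi(X-\pi_NX)/\sigma$. By Lemma~\ref{lem:static}(iii), $|v|\le N^{-1/10+\varepsilon}$ on an overwhelming event. For $p$ large, \eqref{eq:est1} then gives
\begin{equation}\label{eq:est2}
\E\,\big|F_N(\pi_NX)-f_N(\Pi X+\sigma\xi)\big|^2\lesssim\sigma^2\,.
\end{equation}

Define $\Phi_N(X)=\E_\xi f_N(\Pi X+\sigma\xi)$. Then $\Phi_N\in\cC$, and $\|\Phi_N-F_N\circ\pi_N\|_{L^2(\mu)}\lesssim\sigma$. Differentiating the density of the noise, we find
\[
(D\Phi_N)_\alpha=\sigma^{-1}\,\E_\xi\Big[W'_\alpha(\xi_\alpha)\big(f_N(\Pi X+\sigma\xi)-F_N(\pi_NX)\big)\Big]\,.
\]
By \eqref{eq:noise}, the variables $W'_\alpha(\xi_\alpha)$ are orthogonal and have norm at most one. Bessel's inequality and \eqref{eq:est2} give $\E\|D\Phi_N\|^2\lesssim1$. Thus $\Phi_N$ is bounded in the Hilbert space $\cD$ and converges weakly to $F$ in $L^2(\mu)$. It follows that $F\in\cD$.
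\end{proof}

\section{Short-time fluctuations}

In this section, we prove Theorem~\ref{thm:msd}. By reflection, we may assume that $s_0\le\frac12$. Constants may depend on $s_0$. For small $t$, put
\[
n=\lfloor t^{-1/8}\rfloor\,,\qquad L=1/n\,,\qquad\ell=L^2\,,
\]
so that $t\asymp\ell^4$ and $L=n\ell$. Write $\Delta F=F(X_t)-F(X_0)$ and $e_r=T(s_0,r)$. It suffices to show that
\begin{equation}\label{eq:goal}
\E|\Delta X(s_0)|^2\asymp\ell^3\,,\qquad\E|e_0\cdot\Delta X(s_0)|^2\asymp\ell^{7/2}\,.
\end{equation}
By \eqref{eq:holder}, $e_r-e_{r'}=\cO(\ell^{1/2})$ for $r,r'\in[0,t]$. At a fixed time, inextensibility gives
\[
1-T(s)\cdot T(s')=\tfrac12|T(s)-T(s')|^2=\cO(|s-s'|)\,.
\]

\subsection{Upper bounds}

Choose $\varphi\in C_c^\infty(0,1)$ with $\int\varphi=1$ and $\int s\varphi=0$. Put $\varphi_r(s)=r^{-1}\varphi((s-s_0)/r)$, and decompose
\[
X(s_0)=Z_0+Z+Z_1\,,\qquad Z=\int X(\varphi_\ell-\varphi_L)\,ds\,,\qquad Z_1=\int X\varphi_L\,ds\,.
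\]
The moment conditions imply
\[
Z_0=-\int\varphi_\ell(s)\int_{s_0}^s\big(T(s')-T(s_0)\big)\,ds'\,ds\,.
\]
Thus $Z_0=\cO(\ell^{3/2})$ and $T(s_0)\cdot Z_0=\cO(\ell^2)$, and consequently $e_0\cdot\Delta Z_0=\cO(\ell^2)$. By \eqref{eq:incr}, $\Delta Z=\cO(\ell^{3/2})$ and $\Delta Z_1=\cO(\ell^{7/4})$. This proves the first upper bound in \eqref{eq:goal}. For the second, it remains to estimate $e_0\cdot\Delta Z$.

\emph{The stored length.} We have $Z=\int kT\,ds$, where $k(s)=\int_s^1(\varphi_\ell-\varphi_L)$ is bounded and supported in $[s_0,s_0+L]$. Let $\chi_j$ be the piecewise affine partition of unity with nodes $j\ell$. Choose probability densities $\omega_j\in C_c^\infty(0,1)$, supported within distance $\ell$ of $j\ell$, with $|\p_s\omega_j|\lesssim\ell^{-2}$. Define $ST=\sum_j\chi_j\int\omega_jT$. At each point,
\[
T-ST=\cO(\ell^{1/2})\,,\qquad(ST)_s=\cO(\ell^{-1/2})\,.
\]
We correct $Z$ by the functional
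\begin{equation}\label{eq:stored}
\Sigma=\int k\Big(\frac12|ST|^2-T\cdot ST\Big)\,ds=\frac12\int k\,|T-ST|^2\,ds-\frac12\int k\,ds\,.
\end{equation}
The first expression shows that $\Sigma\in\cC$. The second, which uses $|T|=1$, shows that $\Sigma$ is nearly constant. Indeed, $|T-ST|^2(s)$ is $\cO(\ell)$, is rotation invariant, and depends only on $T$ within distance $2\ell$ of $s$. By independence, $\Var\Sigma\lesssim\ell^2\cdot L\ell$. Hence
\begin{equation}\label{eq:varSigma}
\E|\Delta\Sigma|^2\lesssim\ell^{7/2}\,.
\end{equation}

\emph{The corrected gradient.} For a fixed vector $e$, we have $D(e\cdot Z+\Sigma)=-\p_sG_e$, where
\[
G_e=k\,(e-ST)+\sum_j\omega_j\int\chi_jk\,(ST-T)\,ds\,.
\]
Evaluate this at $X_r$ with $e=e_{r'}$, where $r,r'\in[0,t]$. Then $e-ST$ is $\cO(\ell^{1/2})$ on the support of $\varphi_\ell$ and $\cO(L^{1/2})$ on that of $\varphi_L$. Since $k_s=\varphi_L-\varphi_\ell$, every term of $\p_sG_e$ is $\cO(\ell^{-1/2})$ pointwise. Its support has length $O(L)$, so
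\begin{equation}\label{eq:Ge}
\E\|\p_sG_e\|^2\lesssim L/\ell=\ell^{-1/2}\,.
\end{equation}

By \eqref{eq:LZ},
\[
2(e_0\cdot\Delta Z+\Delta\Sigma)=\big(e_0\cdot\sM^Z_t+\sM^\Sigma_t\big)-\big(e_t\cdot\widehat\sM^Z_t+\widehat\sM^\Sigma_t\big)+(e_t-e_0)\cdot\widehat\sM^Z_t\,.
\]
The vector $e_0$ is known initially in the forward filtration, and $e_t$ is known initially in the backward one. The first two terms are therefore terminal values of martingales. By \eqref{eq:Ge}, their second moments are $O(t\ell^{-1/2})=O(\ell^{7/2})$. The last term is $\cO(\ell^{1/2}\cdot\ell^{3/2})$. Together with \eqref{eq:varSigma}, this proves the second upper bound.

\subsection{Lower bounds}

For $F\in L^2(\mu)$, possibly with values in a Hilbert space, put $F'=(1-t\cL)^{-1}F$. The spectral theorem and the inequality $\frac x{1+x}\le1-e^{-x}$ give
\begin{equation}\label{eq:spectral}
\E|F-F'|^2+t\,\cE(F')\le\tfrac12\E|\Delta F|^2\,,\qquad\E|F'|^2\le\E|F|^2\,.
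\end{equation}
We test this decomposition against virtual displacements.

\emph{Transverse motion.} Fix $0\ne A\in\mathfrak{so}(d)$ and $\zeta\in C_c^\infty(\R)$ equal to one near $0$. Let $\zeta_\ell(s)=\zeta((s-s_0)/\ell)$ and $\Psi=AT(s_0)$, and define
\[
U(s)=\Psi+\int_{s_0}^s(\p_s\zeta_\ell)\,AT\,ds'=\zeta_\ell(s)\Psi+\cO(\ell^{1/2})\,.
\]
Then $\|U\|=\cO(\ell^{1/2})$, $b_U=\cO(\ell^{-3/2})$, and $V_U\Psi=0$. For $F=X(s_0)$, we have $V_UF=U(s_0)-\int U=\Psi+\cO(\ell^{1/2})$. Applying \eqref{eq:ibp} to $F$ and to $F'$, we find
\[
1\lesssim\E[\Psi\cdot V_UF]=\E[b_U\,\Psi\cdot(F-F')]+\E[\Psi\cdot V_UF']\lesssim\ell^{-3/2}\big(\E|\Delta F|^2\big)^{1/2},
\]
where the last step uses \eqref{eq:spectral}. This is the first lower bound in \eqref{eq:goal}.

\emph{A longitudinal displacement.} We move $X(s_0)$ along the tangent by enlarging the wrinkles ahead of it and flattening those behind it. Fix $0\ne\psi\in C_c^\infty(0,1)$ with $\int\psi=0$. For $-n\le j<n$, or only for $0\le j<n$ if $s_0=0$, put
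\[
s_j=s_0+j\ell\,,\qquad\psi_j(s)=\psi\Big(\frac{s-s_j}\ell\Big)\,,\qquad a_j=\frac1\ell\int\psi_jT\,ds\,.
\]
Then $a_j=\cO(\ell^{1/2})$ and $a_j\cdot T(s_j)=\cO(\ell)$, and the $|a_j|^2$ are i.i.d. Since $\E\,T(s)\cdot T(s')=e^{-m|s-s'|/2\beta}$,
\[
\kappa:=\ell^{-1}\E|a_j|^2\ \longrightarrow\ \frac m\beta\int_0^1\Big(\int_0^s\psi\Big)^2ds>0\qquad\text{as }t\to0^+\,.
\]
Let $\epsilon_j=1$ for $j\ge0$ and $\epsilon_j=-1$ for $j<0$, and define
\[
U(s)=\kappa\,T(s_0)+\frac1{\ell L}\sum_j\epsilon_j\,\big(a_j\wedge T(s_j)\big)\int_{s_0}^s\psi_jT\,ds'\,.
\]
Expanding $a_j\wedge T(s_j)$ in an orthonormal basis of $\mathfrak{so}(d)$ shows that $U$ is a virtual displacement. Its increment across $[s_j,s_{j+1}]$ is
\[
\frac{\epsilon_j}L\Big(\big(a_j\cdot T(s_j)\big)a_j-|a_j|^2T(s_j)\Big)=-\frac{\epsilon_j}L|a_j|^2\,T(s_0)+\cO(L^{3/2})\,.
\]
On either side of $s_0$, independence gives $L^{-1}\sum_j|a_j|^2=\kappa+\cO(L^{1/2})$. Therefore $U(s)=\cO(L^{1/2})$ when $|s-s_0|\ge L$, while $U(s)=\cO(1)$ everywhere. Since each $\psi_j$ vanishes at $s_0$, we conclude that
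\begin{equation}\label{eq:U}
\|U\|=\cO(\ell^{1/4})\,,\qquad V_UX(s_0)=\kappa\,T(s_0)+\cO(\ell^{1/4})\,,\qquad V_UT(s_0)=0\,.
\end{equation}

Next, $b_U=(\ell L)^{-1}\sum_j\epsilon_jb_j$, where $b_j$ is the contribution of $\psi_j\,a_j\wedge T(s_j)$. The It\^o term in $b_j$ is $\cO(\ell^{1/2}\cdot\ell^{-1/2})$, and the derivative term is bounded. Each $b_j$ is a rotation-invariant functional of $T$ on $[s_j,s_{j+1}]$, and it has mean zero by \eqref{eq:ibp} with $F=\Psi=1$. By independence,
\begin{equation}\label{eq:bU}
b_U=\cO\big(n^{1/2}/(\ell L)\big)=\cO(\ell^{-7/4})\,.
\end{equation}

\emph{Longitudinal motion.} The quantity $e_0\cdot\Delta X(s_0)$ is not the increment of a function of the curve, so we detect it with an oscillatory observable. Let $\rho=\ell^{3/8}$ and $q=q_0\ell^{-7/4}$, where $q_0\ge1$ is a constant to be chosen. For $e\in S^m$, put
\[
F_e=\chi_e\,\exp\big(iq\,e\cdot X(s_0)\big)\,,\qquad\chi_e=c_\rho\,\zeta\big(|T(s_0)-e|^2/\rho^2\big)\,,
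\]
where $c_\rho$ is chosen so that $\int_{S^m}\chi_e^2\,de=1$. Then $F=(F_e)$ takes values in the unit sphere of $L^2(S^m;\mathbb C)$. We denote the inner product of this space by $(\cdot,\cdot)$, and we let $\vartheta^2=\E|\Delta F|^2$.

By \eqref{eq:U}, $V_UF_e=iq\,(e\cdot V_UX(s_0))\,F_e$, so $|\E(V_UF,F)|\gtrsim q$ for small $t$. On the other hand, \eqref{eq:ibp} gives
\[
\E(V_UF,F)=\E(V_UF,F-F')+\E\big[b_U\,(F,F')\big]-\E(F,V_UF')\,.
\]
Using \eqref{eq:spectral}, \eqref{eq:U}, and \eqref{eq:bU}, we obtain
\[
q\lesssim q\vartheta+\ell^{-7/4}+\ell^{-7/4}\vartheta\,,
\]
with a constant independent of $q_0$. Fix $q_0$ large. Then $\vartheta\gtrsim1$.

Finally, $|e-e_0|\lesssim\rho$ on the support of $\chi_e(X_0)$, so
\[
|\Delta F|\lesssim\rho^{-1}|e_t-e_0|+q\,|e_0\cdot\Delta X(s_0)|+q\rho\,|\Delta X(s_0)|\,.
\]
The first and third terms are $\cO(\ell^{1/8})$. Hence $q^2\,\E|e_0\cdot\Delta X(s_0)|^2\gtrsim1$, which completes the proof of \eqref{eq:goal}. \qed

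\section{Further investigations}\label{sec:further}

\subsection{Vanishing temperature}

We now prove Theorem~\ref{thm:cold}. Constants in this section are independent of $\beta$.

Initial laws as in the theorem always exist. Choose $R\in H^1(I;SO(3))$ with $R(s)e_3=X^{\rm in}_s(s)$, and take the law of the tangent $R(s)T(s)$, where $T$ is drawn from $\mu$ conditioned on $|T(0)-e_3|\le1/\beta$. The required bounds follow from Girsanov's theorem.

We call $X\in H^1_{\rm loc}([0,\infty);L^2)$ a \emph{weak solution} of \eqref{eq:classical} if, for almost every $t$, we have $X\in H^2$, $|T|=1$, and
\begin{equation}\label{eq:weak}
\ip{\p_tX}u_\gamma+\ip{X_{ss}}{u_{ss}}=0\qquad\text{for all $u\in H^2$ with $u_s\cdot T=0$}\,.
\end{equation}
By \cite[Theorem 1.1, Lemma 3.3, and Proposition 3.4]{AO}, the solution $\bar X$ is global. On bounded time intervals, its tangent $\bar T$ belongs to $C_tH^3_s\cap L^2_tH^5_s$ and its tension belongs to $L^2_tH^2_s$. In particular, $\bar X$ is a weak solution with $\p_t\bar T\in L^2_tL^2_s$.

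\begin{lemma}[Weak-strong uniqueness]\label{lem:unique}
Every weak solution with initial data $X^{\rm in}$ equals $\bar X$.
\end{lemma}

\begin{proof}
Let $v=\p_tX$ and $G(s)=\int_s^1\M^{-1}v$. Testing \eqref{eq:weak} with $u_w$ shows that $\Lambda=T_s\wedge T$ belongs to $H^1_0$ and satisfies $\Lambda_s=G\wedge T$. Thus
\[
\tfrac12\p_s|\Lambda|^2=G\cdot T_s=(G\cdot T)_s-G_s\cdot T\,.
\]
Since $|\Lambda|=|T_s|$, it follows that
\begin{equation}\label{eq:curv}
\|T_s\|_{L^\infty}^2\lesssim\|v\|\,.
\end{equation}
The same holds for $\bar X$.

Let $u=X-\bar X$ and $q=\frac12|u_s|^2$, so that $u_s\cdot T=q=-u_s\cdot\bar T$. Test the equation for $X$ with $u-\int_0^sqT$ and the equation for $\bar X$ with $u+\int_0^sq\bar T$. Subtracting, we obtain
\[
\ip{\M^{-1}v-\bar\M^{-1}\bar v}u+\|u_{ss}\|^2\le(\|v\|+\|\bar v\|)\int q\,ds+\int q\,\big(|T_s|^2+|\bar T_s|^2\big)\,ds\,.
\]
We now use \eqref{eq:curv}, the bound $|\M^{-1}-\bar\M^{-1}|\lesssim|u_s|$, and the interpolation inequality $\|u_s\|^2\lesssim\|u\|\|u\|_{H^2}$. This gives
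\[
\frac12\frac d{dt}\ip{\bar\M^{-1}u}u+\|u_{ss}\|^2\lesssim\big(\|v\|+\|\bar v\|+\|\p_t\bar T\|\big)\|u\|\,\|u\|_{H^2}\,.
\]
The coefficient is locally square integrable in time. Young's and Gr\"onwall's inequalities give $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cold}]
\textbf{1. Entropy dissipation.} Let $f_t=e^{t\cL}f^\beta$ and $\rho^\beta_t=f_t\mu$, and put $v^\beta=-\beta^{-1}\M\,Df_t/f_t$. Differentiate $\int(f_t+c)\log(f_t+c)\,d\mu$ in time and let $c\to0^+$. We find that $Df_t=0$ almost everywhere on $\{f_t=0\}$, and that
\begin{equation}\label{eq:dissipation}
\frac1\beta\int f_t\log f_t\,d\mu+\int_0^t\!\!\int\ip{v^\beta}{v^\beta}_\gamma\,d\rho_r^\beta\,dr\le C_0\,.
\end{equation}
For $\Phi\in\cC$, the definition of $\cL$ and \eqref{eq:ibp} give
\begin{align}
\frac d{dt}\int\Phi\,d\rho^\beta_t&=\int\ip{D\Phi}{v^\beta}\,d\rho_t^\beta\,,\label{eq:continuity}\\
\int\Phi\,\ip{v^\beta}{u_w+c}_\gamma\,d\rho^\beta_t&=-\frac1\beta\int\big(\Phi\,b_w-V_w\Phi\big)\,d\rho^\beta_t\,,\qquad c\in\R^3\,.\label{eq:balance}
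\end{align}

\textbf{2. Compactness.} We use Girsanov's theorem under a finite entropy condition \cite{Leonard}. It states that under $\rho^\beta_t$, the process $T$ keeps its bracket and acquires an additional drift $a$, with $\frac\beta2\E\|a\|^2$ bounded by the relative entropy. By \eqref{eq:dissipation}, $\E\|a\|^2\le2C_0$. The martingale part and the original drift are $\cO(\beta^{-1/2})$.

Consequently, the laws $\rho^\beta_t$ are tight in $C^1(I)$, uniformly in $t$, and their limits as $\beta\to\infty$ are carried by unit-speed $H^2$ curves. Moreover,
\[
\beta^{-1}b_w=\ip{w_sT}a+\cO(\beta^{-1/2})
\]
has bounded second moments. It converges in law, jointly with $T$, to $\ip{w_sT}{T_s}$, because it pairs a uniformly convergent factor with a weakly convergent one.

By \eqref{eq:dissipation} and \eqref{eq:continuity}, the functions $t\mapsto\int\Phi\,d\rho_t^\beta$ are equicontinuous. Along a subsequence, therefore, $\rho^\beta_t\to\rho_t$ for every $t$, with $\rho_0=\delta_{X^{\rm in}}$. By \eqref{eq:dissipation} and tightness, we may also assume that $v^\beta\rho^\beta_t\,dt\to v\rho_t\,dt$ against bounded continuous $L^2$-valued functions of $(t,T)$ on bounded time intervals, where $\iint\|v\|^2\,d\rho_t\,dt<\infty$.

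The limit satisfies \eqref{eq:continuity}. Passing to the limit in \eqref{eq:balance} for a countable dense set of $(w,c)$, we obtain
\begin{equation}\label{eq:limitbalance}
\ip v{u_w+c}_\gamma+\ip{X_{ss}}{(u_w)_{ss}}=0\qquad\rho_t\,dt\text{-almost everywhere}\,.
\end{equation}
By density, this holds for all $w\in H^1$. Every test function in \eqref{eq:weak} has the form $u_w+c$, with $w=u_s\wedge T$.

\textbf{3. Identification.} We apply the superposition principle \cite[Theorem 7.1]{AT} in the coordinates of an orthonormal basis of $L^2_0$. It states that a weakly continuous solution of the continuity equation in $\R^{\mathbb N}$, with integrable velocity components, is the family of time marginals of a probability measure on integral curves.

Here the curves satisfy $\p_tX=v-\int_Iv\,ds$, with $v\in L^2_tL^2_s$ almost surely. After adding the translation $\int_0^t\int_Iv$, almost every curve is a weak solution by \eqref{eq:limitbalance}. By Lemma~\ref{lem:unique}, $\rho_t$ is the Dirac mass at $\bar X(\cdot,t)-\int_I\bar X(s,t)\,ds$. This limit does not depend on the subsequence, and the theorem follows.
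\end{proof}

\subsection{On the scope of the construction}

Theorem~\ref{thm:limit} identifies the dynamics in law, for initial distributions which are absolutely continuous with respect to $\mu$. It does not construct the filament as a function of a given noise, and it does not cover an individual smooth initial curve at fixed temperature. We have also not treated closed loops or the twist of a Kirchhoff rod.

\end{document}
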